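# Split Frobenius elements and the fields of definition of companions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal L$ be an irreducible lisse $\overline{\mathbb Q}_\ell$-sheaf on a normal variety over a finite field. C. Chin showed that, granting the existence of companions on all finite étale covers, the companions of $\mathcal L$ are defined over the completions of a single number field. We give a short proof, which uses only the companions of $\mathcal L$ itself. The number field is obtained by adjoining the eigenvalues of one Frobenius element from each coset of a congruence subgroup of the fundamental group.

## Introduction

Let $X$ be a connected normal variety over a finite field $\mathbb F_q$ of characteristic $p$, let $\ell\neq p$ be a prime, and let $\mathcal L$ be an irreducible lisse $\overline{\mathbb Q}_\ell$-sheaf on $X$. When $X$ is a curve and $\det\mathcal L$ has finite order, L. Lafforgue ([L], Théorème VII.6) proved that $\mathcal L$ has the following two properties. We keep the numbering of [C].

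**Definition.** The pair $(X,\mathcal L)$ *satisfies hypotheses (1) and (3)* if:

- **(1)** some number field $E\subset\overline{\mathbb Q}_\ell$ contains the coefficients of $\det(1-T\,\mathrm{Frob}_x,\mathcal L)$ for all closed points $x$ of $X$;
- **(3)** for each finite place $\lambda\nmid p$ of $E$ and each algebraic closure $\overline{E}_\lambda$ of $E_\lambda$, there is an irreducible lisse $\overline E_\lambda$-sheaf on $X$ having the same polynomials in $E[T]$ at all closed points. It is called a *companion* of $\mathcal L$.

Each companion is defined over a finite extension of $E_\lambda$. Deligne's conjecture ([D], (1.2.10)) asks for more: one finite extension of $E$ should serve at all places at once. This is what we prove.

**Main Theorem.** *Let $\mathcal L$ be an irreducible lisse $\overline{\mathbb Q}_\ell$-sheaf of rank $r$ on $X$, and suppose that $(X,\mathcal L)$ satisfies hypotheses (1) and (3). Then $E$ has a finite extension $F\subset\overline{\mathbb Q}_\ell$ with the following property.*

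**(3′)** *For every finite place $\lambda'\nmid p$ of $F$, there is an absolutely irreducible lisse $F_{\lambda'}$-sheaf $\mathcal L_{\lambda'}$ of rank $r$ on $X$ such that, at every closed point $x$,*
$$\det(1-T\,\mathrm{Frob}_x,\mathcal L_{\lambda'})=\det(1-T\,\mathrm{Frob}_x,\mathcal L)\qquad\text{in }E[T].$$

The Main Theorem of Chin [C] has the same conclusion. It assumes that $\det\mathcal L$ has finite order, and that (1) and (3) hold for every irreducible sheaf with determinant of finite order on every finite étale cover of $X$. It is therefore a special case of the statement above. For curves, Lafforgue's theorem makes the result unconditional.

Chin's proof writes $\mathcal L$ as a virtual sum of sheaves induced from Lie-irreducible ones, by means of Brauer induction and two theorems of Isaacs. It takes companions of these on the covers, descends them by Hilbert's Theorem 90, and concludes by a Noether–Deuring argument. It also needs Deligne's semisimplicity theorem for monodromy groups.

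Over number fields, the analogous descent was proved for regular systems in [BLGGT], Lemma 5.3.1, and for all semisimple compatible systems by Böckle and Hui ([BH], Theorem 1.3), who also show that the monodromy groups become split. Their work is the closest to ours. They construct monodromy groups over $E_\lambda$ from Chenevier's determinants, and use Serre's theorem on component groups [S1], the $\Gamma$-regular elements of Larsen and Pink [LP], and Clifford theory.

Our proof has two steps. Call a matrix over a field $K$ *split* if its eigenvalues lie in $K$.

- Finitely many Frobenius elements, chosen by counting distinct eigenvalues, force the split elements to be Zariski-dense in the monodromy of every companion (Proposition 2 of §1).
- An irreducible linear group in which the split elements are Zariski-dense is absolutely irreducible (Proposition 4 of §2).

The theorem follows in §3. Beyond Čebotarev's theorem and basic facts on algebraic groups and representations, including highest weights, we quote only Brauer's theorem on splitting fields of finite groups. We need no auxiliary sheaves, no rational forms of algebraic groups, and no earlier result on independence of $\ell$.

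Several of the ideas are borrowed. The use of a highest weight to obtain rationality is classical, and is central in [C]. Working with Frobenius elements in general position goes back to [S1] and [LP], and our use of neat elements, in the sense of Borel, is a short form of the part of Serre's theorem that we need. As in [BH], we treat the identity component first and then use Clifford theory [Cl]. When *all* elements are split, Proposition 4 is due to Bernik [B] and Radjavi–Yahaghi [RY], even for semigroups over arbitrary fields; we do not use their results.

## §1. Density of Split Elements

In this section and the next, $K$ is a field of characteristic $0$ with algebraic closure $k$, and $M$ is a $K$-vector space of finite dimension $m\geq1$. Zariski closures are taken in $\mathrm{GL}(M_k)$, where $M_k=M\otimes_Kk$. We write $\nu(g)$ for the number of distinct eigenvalues in $k$ of an endomorphism $g$. An element $g\in\mathrm{GL}(M)$ is *split* if its eigenvalues lie in $K$. It is *neat* if they generate a torsion-free subgroup of $k^\times$.

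**Lemma 1.**

(i) *For each $s$, the condition $\nu(g)\le s$ is Zariski-closed on $\mathrm{End}(M_k)$.*

(ii) *A neat element of an algebraic subgroup $G\subseteq\mathrm{GL}(M_k)$ lies in the identity component $G^0$.*

*Proof of Lemma 1.* (i) The matrix $(\mathrm{Tr}\,g^{i+j})_{0\le i,j<m}$ equals $A\,D\,{}^t\!A$. Here $A$ is the $m\times\nu(g)$ Vandermonde matrix of the distinct eigenvalues, and $D$ is the invertible diagonal matrix of their multiplicities. Its rank is therefore $\nu(g)$.

(ii) Let $g=g_sg_u$ be the Jordan decomposition in $G$. The closure of $\langle g_u\rangle$ is connected, since the characteristic is $0$. The closure of $\langle g_s\rangle$ is diagonalizable, and evaluation at $g_s$ identifies its character group with the group generated by the eigenvalues. This group is torsion-free, so the closure is a torus. Hence $g_s,g_u\in G^0$. ∎

**Proposition 2.** *Let $K$ be a finite extension of $\mathbb Q_{\ell'}$, and let a profinite group $\Gamma$ act continuously and linearly on $M$. Let $\Gamma_0\subseteq\Gamma$ be an open normal subgroup, and let $\Phi\subseteq\Gamma$ be a dense subset. Assume:*

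(a) *every element of $\Phi\cap\Gamma_0$ is neat on $M$;*

(b) *on each coset $C$ of $\Gamma_0$, the maximum of $\nu$ over $\Phi\cap C$ is attained at a split element $t_C$.*

*Then the split elements are Zariski-dense in the image of $\Gamma$.*

*Proof of Proposition 2.* Let $G$ be the Zariski closure of the image of $\Gamma$. Fix a coset $C$, and put $t=t_C$ and $s=\nu(t)$. Zariski-closed conditions define closed subsets of $\Gamma$, and $\Phi$ is dense in every coset of $\Gamma_0$. So Lemma 1 shows that $\Gamma_0$ maps into $G^0$, and that $\nu\le s$ on all of $C$.

Let $\alpha_1,\dots,\alpha_s\in K$ be the distinct eigenvalues of $t$. Choose $\varepsilon>0$ such that the discs $D_i=\{z\in k:|z-\alpha_i|<\varepsilon\}$ are disjoint. The set
$$\Omega=\{\gamma\in C:\ |\det(\alpha_i-\gamma,\,M)|<\varepsilon^m\ \text{ for } i=1,\dots,s\}$$
is an open neighbourhood of $t$. Each $\gamma\in\Omega$ has an eigenvalue in every $D_i$. As $\nu(\gamma)\le s$, it has exactly one in each disc, and no others. The group $\mathrm{Gal}(k/K)$ permutes these eigenvalues and preserves each disc, so it fixes them. Thus every element of $\Omega$ is split.

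Now $\Omega\supseteq t\Gamma_1$ for some open subgroup $\Gamma_1$. The Zariski closure of the image of $\Gamma_1$ has finite index in $G$, so it contains $G^0$. The closure of the image of $\Omega$ therefore contains $tG^0$, which contains the image of $C$. Since $C$ was arbitrary, the proposition follows. ∎

## §2. Absolute Irreducibility

We begin with the connected case.

**Lemma 3.** *Let $N\subseteq\mathrm{GL}(M)$ be a subgroup whose Zariski closure $G$ is connected and reductive. If the split elements are Zariski-dense in $N$, then $M$ contains an absolutely irreducible representation of $N$.*

*Proof of Lemma 3.* Among the split elements of $N$, choose $t$ with $\nu(t)$ maximal. By Lemma 1(i), $\nu\le\nu(t)$ on all of $G$. Let $T\subseteq G$ be a maximal torus containing the semisimple part $t_s$. The distinct weights of $T$ on $M_k$ take distinct values at a general element of $T$. By the maximality of $\nu(t)$, they do so at $t_s$ as well. Hence each weight space is a generalized eigenspace of $t$. Since $t$ is split, each weight space is defined over $K$.

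Choose positive roots, a weight $\chi$ maximal among those of $M_k$, and a non-zero vector $v\in M$ of weight $\chi$. The weight $\chi$ occurs only in the irreducible summands of highest weight $\chi$, and it has multiplicity one in each. So $v$ generates an irreducible representation of $G$. As $N$ is dense in $G$, this representation is $W\otimes_Kk$, where $W$ is the $K$-span of $Nv$, and it is irreducible under $N$. Thus $W$ is absolutely irreducible. ∎

Recall **Brauer's theorem** ([S2], §12.3): *if a finite group has exponent $e$ and $K$ contains a primitive $e$-th root of unity, then every irreducible $K$-representation of the group is absolutely irreducible.*

**Proposition 4.** *Let $\Delta\subseteq\mathrm{GL}(M)$ be a subgroup acting irreducibly on $M$. If the split elements are Zariski-dense in $\Delta$, then $M$ is absolutely irreducible.*

*Proof of Proposition 4.* Let $G$ be the Zariski closure of $\Delta$, and let $N=\Delta\cap G^0$, a normal subgroup of finite index in $\Delta$. The faithful representation $M_k$ of $G$ is semisimple, so $G^0$ is reductive. For each $\delta\in\Delta$, the split elements of $\delta N$ are dense in the component $\delta G^0$. In particular, Lemma 3 gives an absolutely irreducible $N$-subrepresentation $W\subseteq M$. By Burnside's theorem, the image of $N$ spans $\mathrm{End}_K(W)$.

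*Step 1: Clifford's decomposition.* Since $M=\sum_\delta\delta W$, the representation $M$ of $N$ is semisimple, and $\Delta$ permutes its isotypic components. The component containing $W$ is
$$W\otimes_KU,\qquad U=\mathrm{Hom}_N(W,M).$$
Its endomorphisms commuting with $N$ are the maps $1\otimes b$. Let $I\supseteq N$ be the stabilizer of this component in $\Delta$.

For $\delta\in I$, choose an $N$-isomorphism $\delta W\to W$, and let $a\in\mathrm{GL}(W)$ be its composite with $\delta:W\to\delta W$. Then $axa^{-1}=\delta x\delta^{-1}$ on $W$ for all $x\in N$. So $(a\otimes1)^{-1}\delta$ commutes with $N$, and
$$\delta=a\otimes b\quad\text{on }W\otimes U$$
for some $b\in\mathrm{GL}(U)$. In such a factorization, $b$ is unique up to $K^\times$. Let $H\subseteq\mathrm{GL}(U)$ be the group of all $b$ occurring in factorizations of elements of $I$. It contains $K^\times$, and $H/K^\times$ is a quotient of $I/N$, hence has finite order $n$.

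The group $H$ is irreducible on $U$. Indeed, if $U'\neq0$ is $H$-stable, then $W\otimes U'$ is $I$-stable, and its $\Delta$-translates span $M$. The translates by elements outside $I$ lie in other isotypic components, so $U'=U$.

*Step 2: every element of $H$ is split.* Let $\delta=a\otimes b$ as above. For $x\in N$, the element $\delta x$ acts on $W\otimes U$ as $ax\otimes b$. The function $x\mapsto\mathrm{Tr}(ax,W)$ is regular on $G^0$. It is not identically zero, because $N$ spans $\mathrm{End}_K(W)$. By density, we can choose $x\in N$ such that $\delta x$ is split and $\mathrm{Tr}(ax,W)\ne0$.

Let $\beta$ be an eigenvalue of $b$, and let $\alpha_i$ be the eigenvalues of $ax$ on $W$, listed with multiplicity. Each $\alpha_i\beta$ is an eigenvalue of $\delta x$, so it lies in $K$. Therefore
$$\beta=\frac{\sum_i\alpha_i\beta}{\mathrm{Tr}(ax,W)}\in K.$$

*Step 3: reduction to a finite group.* The group $H_0=\{b\in H:\det(b)^n=1\}$ is finite, since it contains only finitely many scalars. If $b\in H$ has eigenvalue $\beta\in K^\times$, then the scalar $b^n$ equals $\beta^n$, so $b/\beta\in H_0$. Hence $H=K^\times H_0$, and $H_0$ is irreducible on $U$.

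The eigenvalues of an element of order $d$ in $H_0$ generate the group of $d$-th roots of unity, and they lie in $K$ by Step 2. Thus Brauer's theorem applies to $H_0$, and gives $\mathrm{End}_H(U)=K$.

Finally, let $f\in\mathrm{End}_\Delta(M)$. It acts on $W\otimes U$ as $1\otimes c$, where $c$ commutes with $H$, so $c\in K$. Then $f-c$ has non-zero kernel, and vanishes by irreducibility. So $\mathrm{End}_\Delta(M)=K$, and $M$ is absolutely irreducible. ∎

*Remark.* Density in the identity component alone would not suffice. The quaternion group of order $8$ acts irreducibly, but not absolutely irreducibly, on the Hamilton quaternions over $\mathbb Q_2$. This is why we choose a Frobenius element in every coset below.

## §3. Proof of Main Theorem

Let $\Gamma=\pi_1(X,\bar\eta)$ for a geometric point $\bar\eta$. We identify lisse sheaves on $X$ with continuous representations of $\Gamma$, each defined over a finite extension of the relevant $\mathbb Q_\ell$ or $\mathbb Q_{\ell'}$ ([D], (1.1.1)). In a suitable basis, $\mathcal L$ is given by $\rho:\Gamma\to\mathrm{GL}_r(\mathcal O)$, where $\mathcal O$ is the ring of integers of a finite extension of $\mathbb Q_\ell$.

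Let $\Phi\subseteq\Gamma$ be the set of conjugates of the elements $\mathrm{Frob}_x^{\,j}$, with $x$ a closed point and $j\ge1$. It is dense, by Čebotarev's theorem. (The powers are included to cover the case $\dim X=0$.) For $\gamma\in\Phi$, put
$$P_\gamma(T)=\det(T-\rho(\gamma)).$$
The characteristic polynomial of a matrix determines those of its powers by universal integral formulas. So $P_\gamma$ lies in $E[T]$, and is also the characteristic polynomial of $\gamma$ on every companion.

**Choice of $F$.** Let $\Gamma_0$ be the kernel of $\Gamma\to\mathrm{GL}_r(\mathcal O/\ell^2\mathcal O)$. In each of its finitely many cosets $C$, choose $t_C\in\Phi\cap C$ such that $P_{t_C}$ has as many distinct roots as possible. Define
$$F=\text{the splitting field of }\ \prod_C P_{t_C}\ \text{ over }E\text{ in }\overline{\mathbb Q}_\ell .$$

For $\gamma\in\Phi\cap\Gamma_0$, the roots of $P_\gamma$ lie in the multiplicative group $1+\ell^2\overline{\mathbb Z}_\ell$, which is torsion-free. Splitting fields over $E$ are unique up to isomorphism, so:

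$(*)$ for $\gamma\in\Phi\cap\Gamma_0$, the roots of $P_\gamma$ in any algebraically closed extension of $E$ generate a torsion-free group.

**Descent to $F_{\lambda'}$.** Let $\lambda'\nmid p$ be a finite place of $F$, and put $K=F_{\lambda'}$. Apply hypothesis (3) to the place of $E$ below $\lambda'$ and an algebraic closure of $K$. The resulting companion is given by an irreducible representation $V$ of $\Gamma$, of dimension $r$ over a finite extension $K'$ of $K$.

Regard $V$ as a finite-dimensional $K$-representation, and choose an irreducible $K$-subrepresentation $M\subseteq V$. Since $V$ is irreducible over $K'$, the natural map
$$M\otimes_KK'\longrightarrow V\tag{$**$}$$
is surjective. For $\gamma\in\Phi$, it follows that every root of $P_\gamma$ is an eigenvalue of $\gamma$ on $M$. Conversely, $P_\gamma(\gamma)$ kills $V$, hence $M$, by the Cayley–Hamilton theorem. So the set of eigenvalues of $\gamma$ on $M$ is exactly the set of roots of $P_\gamma$.

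Assumption (a) of Proposition 2 now holds for $M$ by $(*)$, and assumption (b) holds by the choice of the $t_C$ and of $F$. The split elements are therefore Zariski-dense in the image of $\Gamma$ in $\mathrm{GL}(M)$. By Proposition 4, $M$ is absolutely irreducible, so the surjection $(**)$ is an isomorphism.

The lisse $F_{\lambda'}$-sheaf $\mathcal L_{\lambda'}$ corresponding to $M$ is thus absolutely irreducible, has rank $r$, and has the same Frobenius polynomials as $\mathcal L$. This proves (3′). ∎
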